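# A short proof of completeness for belief functions over Belnap–Dunn logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, uniform proof of the representation, completeness and translation theorems of Bílková, Frittella, Kozhemiachenko, Majer and Nazari. It uses neither Möbius inversion nor any completeness theorem for a paraconsistent Łukasiewicz logic. Two of their five completeness statements, and their translations, fail as printed. We give counterexamples and prove corrected versions for the same languages and semantics.

## 1. Known results and what is new

The main result of [1] has three parts. Numbering and corrections refer to the arXiv text.

- **Representation** (Theorems 3.4, 3.12, 3.13). Every probability, belief function or plausibility function on the formulas of Belnap–Dunn logic (BD) comes from a classical one on the canonical model.
- **Completeness** (Theorems 4.3, 4.8, 4.24, 4.29, 4.34). Five calculi are sound and complete. Two, wBD and bBD, use linear inequalities in the style of [2]. The other three are the two-layered calculi $\mathsf{Pr}^{Ł^2}_\triangle$, $\mathsf{Bel}^{Ł^2}_\triangle$ and $\mathsf{Bel}^{\mathsf NŁ}$, which we call Pr, Bel and NBel.
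- **Translation** (Propositions 4.37, 4.39, 4.42, 4.44). There are faithful translations both ways between wBD and Pr, and between bBD and Bel.

Representation for probabilities is due to Klein, Majer and Rafiee Rad [3]. For belief functions it rests on the work of Zhou [4], who also gave a complete calculus of inequalities. The two-layered proofs in [1] extend the method of [5]. The later papers [6, 7] build on these results. To our knowledge, the simplest existing proofs are those in the middle column below.

| Step | Existing proofs | This paper |
|---|---|---|
| Probability | Möbius recursion for the masses | One telescoping sum |
| Belief | Positivity of the Möbius transform, then an extension lemma | Composition with an interior operator |
| Plausibility | A De Morgan negation built on a double powerset, and two duality lemmas | The order dual of the belief case |
| Completeness | Full normal forms, and separate completeness theorems for the outer logics Ł² and NŁ | One reduction lemma for all five calculi |

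**What is new.** We prove the three representation theorems and the completeness of wBD, bBD and Pr exactly as stated, by the shorter route in the last column.

The remaining statements are false as printed (§6): Bel is neither sound nor complete, NBel is incomplete, and the translations are unfaithful. We correct the belief and plausibility axioms and the translations, and prove those statements too.

The only substantial theorem we quote is the textbook completeness of ordinary Łukasiewicz logic, with and without $\triangle$. It is also assumed in [1], and it concerns neither BD nor measures.

**Borrowed ideas.** Inner extensions of belief functions go back to Choquet and Shafer [8], and increments along a chain to Edmonds and Shapley [9]. Treating finitely many modal axioms as premises is the method of Hájek, Godo and Esteva; see [10]. Pushing negation inside the modality, and the symmetry $f\mapsto f^*$ for probabilities, appear in [6], where they are used for embeddings. Section 5 adapts the translations of [11].

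## 2. Representation

### Formulas

Fix a finite nonempty set of variables, as in [1], and let Lit be its set of literals. BD formulas $\varphi,\psi$ are built with $\neg,\wedge,\vee$.

A *BD model* is a nonempty set $S$ with an arbitrary subset $|l|$ for each literal $l$. To compute $|\varphi|$, push negations down to the variables and read $\wedge,\vee$ as $\cap,\cup$. In the notation of [1], $|\varphi|^+=|\varphi|$ and $|\varphi|^-=|\neg\varphi|$.

Write $\varphi\vdash_{\rm BD}\psi$ if $|\varphi|\subseteq|\psi|$ in every model. Replacing each $|l|$ by $S\setminus|\neg l|$ replaces each $|\varphi|$ by $S\setminus|\neg\varphi|$. Hence $\varphi\vdash_{\rm BD}\psi$ implies $\neg\psi\vdash_{\rm BD}\neg\varphi$.

The *canonical model* has states $W=\mathcal P(\mathrm{Lit})$ and extensions $[l]=\{w:l\in w\}$. Truth at a state depends only on the literals true there, so $\varphi\vdash_{\rm BD}\psi$ iff $[\varphi]\subseteq[\psi]$.

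Each $[\varphi]$ is an up-set of $(W,\subseteq)$ that contains the state Lit and omits the empty state. Conversely, an up-set $A\ne\varnothing,W$ is the extension of $\bigvee_{w\in A}\bigwedge w$. So formulas up to equivalence form the finite lattice
$$L=\{\text{up-sets of }W\}\setminus\{\varnothing,W\},$$
on which $\neg$ is an order-reversing involution. For a function $f$ on $L$ we write $f(\varphi)$ for $f([\varphi])$.

### Measures

Let $K$ be a lattice and let $f:K\to[0,1]$ be monotone. Put
$$T_f(a_1,\dots,a_n)=\sum_{\varnothing\ne J\subseteq\{1,\dots,n\}}(-1)^{|J|+1}f\Big(\bigwedge_{j\in J}a_j\Big).$$
We distinguish three *kinds* of such functions.

- $f$ is a *probability* if $f(a\vee b)+f(a\wedge b)=f(a)+f(b)$ for all $a,b$.
- $f$ is a *belief function* if, for all $n\ge 1$ and all $a_i$,
$$T_f(a_1,\dots,a_n)\le f(a_1\vee\dots\vee a_n).\tag{$B_n$}$$
- $f$ is a *plausibility function* if $1-f$ is a belief function on the order dual of $K$. The signs in $T_f$ sum to 1, so this is the usual definition.

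These are the "non-standard" and "general" functions of [1]. A function on $\mathcal P(S)$ is *normalised* if it is 0 at $\varnothing$ and 1 at $S$.

The probabilistic, $\mathsf{DS}$ and $\mathsf{DS}_{\tt pl}$ models of [1] are BD models carrying, respectively, a normalised probability, a normalised belief function, or normalised belief and plausibility functions. Since $[\varphi]\mapsto|\varphi|$ is a lattice homomorphism, each such function induces one of the same kind on $L$. We prove the converse.

**Lemma 1.** For monotone $f$, it suffices to check the condition defining each kind on antichains with at least two elements.

*Proof.* The probability equation is trivial for comparable $a,b$, and $(B_1)$ is trivial. If $a_i\le a_j$ with $i\ne j$, the terms of $T_f$ with $i\in J$ cancel in pairs, by adding or removing $j$. So deleting $a_i$ changes neither side of $(B_n)$. Plausibility is dual. ∎

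**Theorem A (representation).** Every probability, belief function or plausibility function $f$ on $L$ extends to a normalised function of the same kind on $\mathcal P(W)$.

*Proof.* Put $f(\varnothing)=0$ and $f(W)=1$. These two sets are comparable with every set. By Lemma 1, $f$ is now of the same kind on the lattice of all up-sets.

*Belief.* Let $X^\circ$ be the largest up-set contained in $X$, and put $F(X)=f(X^\circ)$. Then $F$ is monotone and extends $f$. Since $(X\cap Y)^\circ=X^\circ\cap Y^\circ$,
$$T_F(X_1,\dots,X_n)=T_f(X_1^\circ,\dots,X_n^\circ)\le f\Big(\bigcup X_i^\circ\Big)\le F\Big(\bigcup X_i\Big).$$

*Plausibility.* Put $F(X)=f(X^\uparrow)$, where $X^\uparrow$ is the least up-set containing $X$. Since $(X\cup Y)^\uparrow=X^\uparrow\cup Y^\uparrow$, the same line applies to $1-f$ with the order reversed.

*Probability.* List the states $w_1,\dots,w_N$ in order of non-increasing size. Each $U_i=\{w_1,\dots,w_i\}$, for $0\le i\le N$, is an up-set. The numbers $\mu(w_i)=f(U_i)-f(U_{i-1})$ are nonnegative and sum to 1.

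Let $A$ be an up-set. If $w_i\in A$, then $A\cap U_i$ and $U_{i-1}$ have union $U_i$ and intersection $A\cap U_{i-1}$. Therefore
$$f(A\cap U_i)-f(A\cap U_{i-1})=\mu(w_i).$$
If $w_i\notin A$, the left side is 0. Summing over $i$ gives $f(A)=\sum_{w\in A}\mu(w)$. ∎

## 3. The five calculi

This section recalls the definitions from [1] and states the corrected axioms.

An *assignment* is an arbitrary function $f:L\to[0,1]$. For NBel it is a pair $(f,g)$ of such functions, and we usually omit $g$ from the notation. An assignment is *proper* if:

- for wBD and Pr, $f$ is a probability;
- for bBD and Bel, $f$ is a belief function;
- for NBel, $f$ is a belief function and $g$ is a plausibility function.

A model satisfies a formula when its induced assignment does. By Theorem A, the induced assignments are exactly the proper ones. Thus **$\Gamma\models\alpha$ means that every proper assignment satisfying $\Gamma$ satisfies $\alpha$.**

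For bBD, [1] uses De Morgan algebras with a belief function as models. These induce the same assignments: BD is sound for such algebras, and $L$, with or without added bounds, is one of them.

### Inequalities

Formulas of wBD and bBD are Boolean combinations of inequalities $\sum_i a_i\,m^\pm(\varphi_i)\ge c$ with integers $a_i,c$. An assignment reads $m^+(\varphi)$ as $f(\varphi)$ and $m^-(\varphi)$ as $f(\neg\varphi)$. The rule is modus ponens. The axioms are:

- all tautologies and all instances of valid formulas about linear inequalities;
- the bounds $0\le m^\pm(\varphi)\le1$;
- the negation axioms $m^\mp(\varphi)=m^\pm(\neg\varphi)$;
- the monotonicity axioms $m^+(\varphi)\le m^+(\psi)$ and $m^-(\psi)\le m^-(\varphi)$, for $\varphi\vdash_{\rm BD}\psi$;
- all $(B_n)$ for $m^+$, with equality in the case of wBD.

### Łukasiewicz logic

On $[0,1]$ put $x\to y=\min(1,1-x+y)$ and ${\sim}x=1-x$. Let $\triangle x$ be 1 if $x=1$ and 0 otherwise. From $\to$ and $\sim$ one defines
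$$x\oplus y=\min(1,x+y),\qquad x\ominus y=\max(0,x-y),$$
$$x\odot y=\max(0,x+y-1),\qquad x\vee y=(x\to y)\to y=\max(x,y).$$
The calculus Ł has Łukasiewicz's four axioms and modus ponens. Ł$\triangle$ adds Baaz's five axioms and the rule $\alpha/\triangle\alpha$. An axiom written $\alpha\leftrightarrow\beta$ always stands for its two implications.

**Fact** (see [10, §§2.4, 3.2]). For finite $\Delta$, we have $\Delta\vdash\alpha$ in Ł (respectively Ł$\triangle$) iff every evaluation in $[0,1]$ that gives all of $\Delta$ the value 1 gives $\alpha$ the value 1.

Two-layered formulas are built from atoms $M\varphi$, where $M$ is the probability or belief modality. NBel also has atoms $\mathsf{Pl}\,\varphi$. Values lie in $[0,1]^2$, and $\neg$ swaps the coordinates. We write $e_f(\alpha)$ for the first coordinate of the value of $\alpha$ under $f$.

### The common part of Pr and Bel

The atom $M\varphi$ has value $(f(\varphi),f(\neg\varphi))$. The other connectives are
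$$a\to b=(a_1\to b_1,\ b_2\ominus a_2),\quad {\sim}a=({\sim}a_1,{\sim}a_2),\quad \triangle a=(\triangle a_1,\ {\sim}\triangle{\sim}a_2).$$
(The first clause has a misprint in [1]; we follow [5, 6].) A formula is *satisfied* if its value is $(1,0)$.

Write $\overline\alpha$ for ${\sim}\neg\alpha$. Both calculi contain Ł$\triangle$, the rule $\alpha/\overline\alpha$, and the negation axioms
$$\neg\neg\alpha\leftrightarrow\alpha,\qquad \neg{\sim}\alpha\leftrightarrow\overline\alpha,\qquad \neg\triangle\alpha\leftrightarrow{\sim}\triangle\overline\alpha,$$
$$\overline{\alpha\to\beta}\leftrightarrow(\overline\alpha\to\overline\beta),\qquad M\neg\varphi\leftrightarrow\neg M\varphi.$$
They also contain the monotonicity axioms $M\varphi\to M\psi$, for $\varphi\vdash_{\rm BD}\psi$.

Put $f^*(\varphi)=1-f(\neg\varphi)$. Then $f^{**}=f$, and $f^*$ is monotone, or a probability, whenever $f$ is.

Now change coordinates from $(a_1,a_2)$ to $(a_1,1-a_2)$. Then $\to,\sim,\triangle$ act coordinatewise, ${\sim}\neg$ swaps the coordinates, and the satisfying value is $(1,1)$. The atom $M\varphi$ has value $(f(\varphi),f^*(\varphi))$. So the rules, and all the axioms above except monotonicity, are sound for every assignment.

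Replacing $f$ by $f^*$ swaps the new coordinates of every atom, and hence of every formula. Therefore
$$e_f(\overline\alpha)=e_{f^*}(\alpha),\qquad f\text{ satisfies }\alpha\iff e_f(\alpha)=e_{f^*}(\alpha)=1.\tag{1}$$
In particular, $f$ and $f^*$ satisfy the same formulas.

### The corresponding part of NBel

Here $M\varphi$ has value $(f(\varphi),g(\neg\varphi))$ and $\mathsf{Pl}\,\varphi$ has value $(g(\varphi),f(\neg\varphi))$. The other connectives are
$$a\to b=(a_1\to b_1,\ a_1\odot b_2),\quad{\sim}a=({\sim}a_1,a_1),\quad a\wedge b=(\min(a_1,b_1),\max(a_2,b_2)),$$
and $\alpha\vee\beta$ abbreviates $\neg(\neg\alpha\wedge\neg\beta)$. A formula is *satisfied* if $e_f(\alpha)=1$.

An axiom $\alpha\Rightarrow\beta$ stands for $\alpha\to\beta$ and $\neg\beta\to\neg\alpha$, and $\Leftrightarrow$ stands for $\Rightarrow$ in both directions. The calculus contains Ł and the axioms
$$\alpha\wedge\beta\leftrightarrow(\alpha\to\beta)\odot\alpha,\qquad \alpha\vee\beta\leftrightarrow((\alpha\to\beta)\to\beta),$$
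$$\neg(\alpha\to\beta)\leftrightarrow\alpha\odot\neg\beta,\qquad\neg{\sim}\alpha\leftrightarrow\alpha,\qquad\neg\neg\alpha\Leftrightarrow\alpha,$$
$$\neg(\alpha\wedge\beta)\Leftrightarrow\neg\alpha\vee\neg\beta,\qquad\neg(\alpha\vee\beta)\Leftrightarrow\neg\alpha\wedge\neg\beta,\qquad M\neg\varphi\Leftrightarrow\neg\mathsf{Pl}\,\varphi.$$
These restate the semantic clauses, so every assignment satisfies them. The monotonicity axioms are $M\varphi\Rightarrow M\psi$ and $\mathsf{Pl}\,\varphi\Rightarrow\mathsf{Pl}\,\psi$, for $\varphi\vdash_{\rm BD}\psi$.

### The measure axioms

For $\vec\varphi=(\varphi_1,\dots,\varphi_n)$, let $\vec\varphi\wedge\psi=(\varphi_1\wedge\psi,\dots,\varphi_n\wedge\psi)$. Following [1], define
$$\gamma(\varphi_1)=M\varphi_1,\qquad\delta(\vec\varphi,\psi)=M\psi\ominus\gamma(\vec\varphi\wedge\psi),\qquad\gamma(\vec\varphi,\psi)=\gamma(\vec\varphi)\oplus\delta(\vec\varphi,\psi).$$
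The printed belief axioms are $\gamma(\vec\varphi)\to M(\bigvee\vec\varphi)$. We move one summand to the other side:
$$\delta(\vec\varphi,\psi)\to\Big(M\big(\textstyle\bigvee\vec\varphi\vee\psi\big)\ominus\gamma(\vec\varphi)\Big).\tag{R}$$
Let (R′) be the same scheme with ${\sim}\mathsf{Pl}$ in place of $M$ and with $\wedge,\vee$ interchanged in the construction. The remaining axioms of the three calculi are:

- **Pr** (as printed): $M(\varphi\vee\psi)\leftrightarrow(M\varphi\ominus M(\varphi\wedge\psi))\oplus M\psi$.
- **NBel** (corrected): all instances of (R) and (R′).
- **Bel** (corrected): $\alpha\vee\overline\beta$, for all instances $\alpha,\beta$ of (R).

The axioms of Bel say that $f$ or $f^*$ is a belief function. By (1), no axiom can say which.

## 4. Completeness

**Theorem B.** In each of the five calculi of §3, and for every finite $\Gamma$, we have $\Gamma\vdash\alpha$ iff $\Gamma\models\alpha$.

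Fix a finite set $\Phi$ containing one formula for each element of $L$.

**Lemma 2 (reduction).** In each calculus, if $\Delta$ is finite and every assignment satisfying $\Delta$ satisfies $\alpha$, then $\Delta\vdash\alpha$.

*Proof. Inequalities.* By the negation and monotonicity axioms, each term $m^\pm(\varphi)$ in $\Delta\cup\{\alpha\}$ provably equals $m^+(\varphi')$, where $\varphi'\in\Phi$ represents $\varphi$ or $\neg\varphi$ according to the sign. Let $E$ be the conjunction of these equations and the bounds $0\le m^+(\psi)\le1$ for $\psi\in\Phi$. Any real values of the terms that satisfy $E$ come from an assignment. So $(E\wedge\bigwedge\Delta)\to\alpha$ is a valid formula about linear inequalities, hence an axiom. Thus $\Delta\vdash\alpha$.

*Two layers.* Call a formula *plain* if it is built from atoms with arguments in $\Phi$ using only $\to$, $\sim$ and, where available, $\triangle$. Write $\alpha\equiv\beta$ if both implications are provable and $e_f(\alpha)=e_f(\beta)$ for every assignment. By the Fact, $\equiv$ is a congruence for these three connectives. By the monotonicity axioms, every atom is equivalent to a plain atom.

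In Pr and Bel, the axioms give
$$\neg M\varphi\equiv M\neg\varphi,\qquad\neg\neg\alpha\equiv\alpha,\qquad\neg{\sim}\alpha\equiv{\sim}\neg\alpha,$$
$$\neg\triangle\alpha\equiv{\sim}\triangle{\sim}\neg\alpha,\qquad\neg(\alpha\to\beta)\equiv{\sim}({\sim}\neg\alpha\to{\sim}\neg\beta).$$
In NBel, they give
$$\neg\mathsf{Pl}\,\varphi\equiv M\neg\varphi,\qquad\neg M\varphi\equiv\neg M\neg\neg\varphi\equiv\neg\neg\mathsf{Pl}\,\neg\varphi\equiv\mathsf{Pl}\,\neg\varphi,$$
$$\neg\neg\alpha\equiv\alpha\equiv\neg{\sim}\alpha,\qquad\neg(\alpha\to\beta)\equiv\alpha\odot\neg\beta,$$
$$\alpha\wedge\beta\equiv(\alpha\to\beta)\odot\alpha,\qquad\neg(\alpha\wedge\beta)\equiv(\neg\alpha\to\neg\beta)\to\neg\beta.$$
By induction on $\alpha$, both $\alpha$ and $\neg\alpha$ are therefore equivalent to plain formulas.

Assignments are exactly the evaluations of the plain atoms in $[0,1]$. So the Fact gives $\Delta\vdash\alpha$ whenever $e_f(\alpha)=1$ for all $f$ such that $e_f=1$ on $\Delta$. For NBel this is the claim.

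For Pr and Bel, apply this to $\Delta\cup\{\overline\beta:\beta\in\Delta\}$. That set is derivable from $\Delta$, and by (1), $e_f=1$ on it iff $f$ satisfies $\Delta$. ∎

**Lemma 3 (no truncation).** Let $f$ be monotone and satisfy $(B_1),\dots,(B_n)$. For every $n$-tuple $\vec\varphi$ and every $\psi$:

1. $e_f(\gamma(\vec\varphi))=T_f(\vec\varphi)$;
2. $e_f$ gives (R) the value 1 iff $(B_{n+1})$ holds for $(\vec\varphi,\psi)$.

*Proof.* Separating the terms that involve $\psi$ gives
$$T_f(\vec\varphi,\psi)=T_f(\vec\varphi)+\big(f(\psi)-T_f(\vec\varphi\wedge\psi)\big).\tag{2}$$
Claim 1 is trivial for $n=1$. Assume it for $n$. By $(B_n)$ and monotonicity,
$$T_f(\vec\varphi\wedge\psi)\le f(\psi),\qquad T_f(\vec\varphi)\le f(\textstyle\bigvee\vec\varphi\vee\psi).$$
So the outer $\ominus$ on each side of (R) is ordinary subtraction, and (2) gives claim 2.

If $(B_{n+1})$ also holds, then $T_f(\vec\varphi,\psi)\le1$. So the outer $\oplus$ in $\gamma(\vec\varphi,\psi)$ is ordinary addition, and (2) gives claim 1 for $n+1$. ∎

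Call an instance of a monotonicity or measure scheme *small* if the BD formulas substituted in it lie in $\Phi$ and number at most $|L|$. There are finitely many small instances. By Lemmas 1 and 3 and induction on $n$, the following are equivalent for monotone $f$:
$$\begin{gathered}f\text{ is a belief function};\\ e_f=1\text{ on all instances of (R)};\\ e_f=1\text{ on all small instances of (R)}.\end{gathered}\tag{3}$$
The same argument for $1-g$ on the order dual of $L$ gives (3) for plausibility functions and (R′).

*Proof of Theorem B.* The monotonicity axioms are satisfied exactly by the monotone assignments, and their small instances suffice for this. We check two claims about the measure axioms.

**(i)** Proper assignments satisfy them.

**(ii)** A monotone assignment satisfying their small instances satisfies the same formulas as some proper assignment. For Bel, "small" means that both $\alpha$ and $\beta$ are small.

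*wBD and bBD.* The measure axioms are the $(B_n)$, with equality for wBD. Claim (i) is the definition for bBD, and inclusion–exclusion in a model for wBD. Claim (ii) is Lemma 1 for bBD, and the case $n=2$ for wBD.

*NBel.* Both claims are (3) and its dual.

*Pr.* For monotone $f$, the axiom has value 1 under $e_f$ iff
$$f(\varphi\vee\psi)=\min\big(1,\ f(\varphi)+f(\psi)-f(\varphi\wedge\psi)\big).$$
If $f$ is a probability, this holds for both $f$ and $f^*$, giving (i). Conversely, the equation implies
$$f(\varphi\vee\psi)+f(\varphi\wedge\psi)\le f(\varphi)+f(\psi).$$
The same inequality for $f^*$ at $\neg\varphi,\neg\psi$ is the reverse inequality for $f$. So by (1), an assignment as in (ii) is a probability.

*Bel.* By (1), $f$ satisfies $\alpha\vee\overline\beta$ iff
$$\max\big(e_f(\alpha),e_{f^*}(\beta)\big)=\max\big(e_{f^*}(\alpha),e_f(\beta)\big)=1.$$
So (3) gives (i). For (ii), suppose $f$ is not a belief function. Then $e_f(\alpha)<1$ for some small $\alpha$, so $e_{f^*}(\beta)=1$ for every small $\beta$. Thus $f^*$ is a belief function, and it satisfies the same formulas as $f$.

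The other axioms and the rules are sound for all assignments, so (i) gives soundness.

For completeness, let $\Sigma$ be the finite set of small monotonicity and measure axioms. If $\Gamma\models\alpha$, then by (ii) every assignment satisfying $\Gamma\cup\Sigma$ satisfies $\alpha$. Lemma 2 gives $\Gamma\cup\Sigma\vdash\alpha$, hence $\Gamma\vdash\alpha$. ∎

## 5. Translations

**Theorem C.** For each of the pairs (wBD, Pr) and (bBD, Bel), there are computable maps $\rho$ from two-layered formulas to inequality formulas, and $\tau$ in the other direction, such that for all sets of premises
$$\Gamma\models\alpha\iff\rho\Gamma\models\rho\alpha,\qquad\Theta\models\theta\iff\tau\Theta\models\tau\theta.$$

*Proof.* "Affine" will mean affine in the values of $f$, with integer coefficients.

*The map $\rho$.* For plain $\alpha$, the assignments split into finitely many pieces, defined by inequality formulas, on each of which $e_f(\alpha)$ is affine. This follows by induction: $\sim$ keeps the pieces, while $\to$ and $\triangle$ split each piece of a common refinement by one affine comparison.

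By the proof of Lemma 2, every formula is equivalent to a plain one. So some inequality formula $\rho\alpha$ expresses $e_f(\alpha)=e_f(\overline\alpha)=1$. By (1), $\alpha$ and $\rho\alpha$ are satisfied by the same assignments.

*The map $\tau$.* For affine $\ell$, the function $\ell^\sharp=\min(1,\max(0,\ell))$ equals $e_f$ of a plain formula. We recall the standard argument [12]. Constants give 0 or 1. For $x\in[0,1]$,
$$(\ell+x)^\sharp=(\ell^\sharp\oplus x)\odot(\ell+1)^\sharp,$$
as the cases $\ell\ge0$, $-1\le\ell\le0$ and $\ell\le-1$ show. Take $x=f(\varphi)$ or $x=1-f(\varphi)$, and induct on the sum of the absolute values of the non-constant coefficients.

In an inequality formula $\theta$, replace each $\ell\ge0$ by $\triangle(\ell+1)^\sharp$, and write the Boolean connectives with $\to,\sim$. The result $\theta^\bullet$ has $e_f(\theta^\bullet)=1$ iff $f$ satisfies $\theta$.

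It remains to break the symmetry between $f$ and $f^*$. By Lemma 1, a function $L\to\mathbb R$ is a proper assignment iff it satisfies a certain finite list of affine inequalities. So there is an inequality formula $\hat\theta$ saying of $f$:

> if $3f-2$ is a proper assignment, then it satisfies $\theta$.

Put $\tau\theta=\hat\theta^\bullet$. By (1), $f$ satisfies $\tau\theta$ iff each of $3f-2$ and $3f^*-2$ that is proper satisfies $\theta$. Hence $\Theta\models\theta$ implies $\tau\Theta\models\tau\theta$.

Conversely, let $h$ be proper. Then $f=(h+2)/3$ is proper, since the signs in $T_f$ sum to 1. But $3f^*-2$ is negative, hence not proper. So for every $\theta$, $f$ satisfies $\tau\theta$ iff $h$ satisfies $\theta$. A counterexample to $\Theta\models\theta$ thus gives one to $\tau\Theta\models\tau\theta$. ∎

## 6. Why corrections are needed

Nothing above depends on this section. Let $p,q$ be distinct variables.

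**The printed Bel is unsound.** Take $S=\{1,2,3\}$ with $|\neg p|=\{1,2\}$ and $|\neg q|=\{2,3\}$. Use the belief function with mass $\frac12$ on each of $\{2\}$ and $S$. Then
$$f^*(p)=f^*(q)=f^*(p\vee q)=\tfrac12,\qquad f^*(p\wedge q)=0.$$
So $e_{f^*}$ gives the printed axiom $\gamma(p,q)\to M(p\vee q)$ the value $\frac12$. By (1), the model does not satisfy it.

**The printed Bel and NBel are incomplete.** The printed plausibility axioms are $\mathsf{Pl}(\bigwedge\vec\varphi)\to\sigma(\vec\varphi)$, where
$$\sigma(\varphi_1)=\mathsf{Pl}\,\varphi_1,\qquad\sigma(\vec\varphi,\psi)=\big(\sigma(\vec\varphi)\oplus{\sim}\sigma(\vec\varphi\vee\psi)\big)\ominus{\sim}\mathsf{Pl}\,\psi.$$
Take three classical valuations with $(p,q)=(1,1),(1,0),(0,1)$. Let $f(\varphi)=g(\varphi)$ be 1 if at least two of them make $\varphi$ true, and 0 otherwise. Then $f$ is monotone and $f^*=f$.

On $\{0,1\}$ the connectives are Boolean, so induction gives
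$$e_f(\gamma(\vec\varphi))\le\max_i f(\varphi_i),\qquad e_f(\sigma(\vec\varphi))\ge\min_i f(\varphi_i).$$
Hence this assignment satisfies every printed axiom of both calculi. It satisfies $Mp$ and $Mq$, but not
$$\chi=M(p\wedge q)\vee{\sim}\neg M(p\wedge q).$$
The rules preserve satisfaction, so $Mp,Mq\nvdash\chi$. Yet $Mp,Mq\models\chi$ in both logics: by $(B_2)$, belief 1 in $p$ and in $q$ forces belief 1 in $p\wedge q$.

**The printed translations are unfaithful.** In Pr and Bel we have $Mp\models{\sim}M\neg p$, since both formulas say that $f(p)=1$ and $f(\neg p)=0$. But $m^+(p)\ge1$ does not entail $-m^+(\neg p)\ge0$, as a single state supporting both $p$ and $\neg p$ shows. The printed translations send each of these two inferences to the other, up to a prefix $\triangle^\top$ that does not affect satisfaction.
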